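# Revival times after a critical quench of the Creutz model: from ballistic to exponential

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the flux through a Creutz ladder with $N$ rungs is quenched to its critical value, the Loschmidt echo has been predicted to revive at a time set by a least common multiple involving $N$. The prediction uses a linearized spectrum and requires the gap to close at a rational multiple of $\pi$. We remove both restrictions and prove an explicit formula for the revival heights. In terms of the quench strength $s=|\sin\theta_1|$, the least-common-multiple rule gives the first revival for $N^{-1}\ll s\ll N^{-3/4}$ and fails for $s\gg N^{-3/4}$. For generic hopping amplitudes it is replaced by a revival time of order $N^{3/2}s^{1/2}$, with an explicit limiting distribution, and the threshold moves to $s\sim N^{-7/9}$. Beyond these thresholds the first revival time $T$ jumps to at least $\exp(cNs/\ln^3N)$. For a quench of fixed strength, $\ln T$ lies between $cN/\ln^3N$ and $CN\ln N$ for every large $N$. The lower bound involves no averaging over time and no assumption of a generic spectrum.

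## I. Introduction

Cold atomic gases can now be isolated well enough for a many-body system to be seen returning towards its initial state [1]. The standard measure of such a return after a sudden quench is the Loschmidt echo (LE), the squared overlap of the initial and the evolved state [2].

For quenches to a critical point, early studies found revivals with a period proportional to the system size [3–5], provided that the contributing modes are massless [6]. Jafari, Johannesson, Langari and Martin-Delgado [7] found a richer behavior in the Creutz ladder [8], whose gap-closing wave number $k_c$ is tunable. If $k_c/2\pi=p/q$ in lowest terms, their rule for the period is $\mathrm{LCM}(q,N)/v$, where $v$ is the slope of the gap. They obtained it from a first-order expansion of the spectrum and confirmed it numerically for a weak quench.

Other work bears on the range of such a rule. Weak quenches obey finite-size scaling [9], whereas strong quenches of the XY chain leave the echo exponentially small at ballistic times [10]. For a slow ramp of the Ising ring, Gu and Qiu [11] proved that the nonlinear dispersion of a dilute tail of excitations destroys the first ballistic revival above a threshold. The same mechanism produces one of the two terms in our height formula. These results do not tell when the state returns once the ballistic revivals are lost.

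That question belongs to the theory of recurrences. Exponential estimates are known for the *average* recurrence time of free fermions with a generic spectrum [12,13], and doubly exponential ones for generic local Hamiltonians [14]. An average over infinite time cannot exclude an early return. For the *first* recurrence, Kotowski and Oszmaniec [15] proved general upper bounds and a lower bound for independent random energy levels, and left tight bounds for local Hamiltonians as an open problem. We know of no nearly exponential lower bound on the first recurrence for a specified translation-invariant chain.

In this article we prove such a bound for the Creutz ladder and determine where it takes over from the ballistic regime. This establishes the rule of Ref. [7], locates its breakdown, and gives its replacement for irrational $k_c/\pi$. All results are analytical.

Section II sets up the model. Section III derives the revival heights, and Sec. IV excludes revivals at long times. Section V deduces the first revival time, and Sec. VI summarizes.

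## II. Creutz model

We take equal horizontal and diagonal hopping amplitudes $J$, a fixed vertical amplitude $0<J_v<2J$, and periodic boundary conditions. The Bloch Hamiltonian at Peierls phase $\theta$ is

$$H(k)=-2J\cos k\cos\theta-(2J\cos k+J_v)\,\sigma^x-2J\sin k\sin\theta\,\sigma^z, \tag{1}$$

with $k=k_j=j\delta$ and $\delta=2\pi/N$. Define $k_c\in(\pi/2,\pi)$ by $\cos k_c=-J_v/2J$. At $\theta=0$ the gap is $\Delta_k=4J|\cos k-\cos k_c|$. It closes at $\pm k_c$ with slope $v=4J\sin k_c$.

The ladder starts with the lower band filled at $\theta=\theta_1$, where $s=|\sin\theta_1|>0$, and evolves at $\theta=0$. We use the variables

$$\mu=\frac{Ns}{2\pi},\quad \nu=\frac{Nk_c}{2\pi},\quad x_j=j-\nu,\quad \tau=\frac{vt}{N},\quad \lambda=\frac{2Jt}{\pi}=\frac{\tau}{\delta\sin k_c}. \tag{2}$$

Here $\mu$ measures the number of strongly excited modes. Zero-energy modes exist exactly when $\nu$ is an integer.

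Each mode contributes a factor $1-A\sin^2(\Delta_kt/2)$ to the LE, where $A$ is the squared sine of the angle between the initial and final Bloch vectors [7]. Pairing $k$ with $-k$ gives

$${\cal L}(t)=e^{-\Lambda(t)}=\prod_{0<j<N/2}\big[1-A_j\sin^2\pi f_j\big]^2, \tag{3}$$

$$f_j=\lambda(\cos k_c-\cos k_j),\qquad A_j=\frac{s^2}{s^2+g(k_j)^2},\qquad g(k)=\frac{\cos k_c-\cos k}{\sin k}. \tag{4}$$

We set $A_j=0$ for all other integers $j$.

Throughout, $\|y\|$ is the distance from $y$ to the nearest integer, and $X\ll Y$ means $X/Y\to0$ as $N\to\infty$. The positive constants $c$ and $C$ may change from line to line. They depend only on $J_v/J$ and on parameters declared fixed.

Let $\kappa=\frac12\min(k_c-\frac\pi2,\pi-k_c)$ and $I=[k_c-\kappa,k_c+\kappa]$. On $I$, both $|\sin k|$ and $|\cos k|$ are at least $\sin\kappa$. We have $g(k_c)=0$ and $g'(k_c)=1$, and on $(0,\pi)$

$$g'(k)=\frac{1-\cos k_c\cos k}{\sin^2k}\ge\frac12 .$$

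The amplitudes are therefore close to the Lorentzian $a_j=\mu^2/(\mu^2+x_j^2)$:

$$A_j\le4a_j,\qquad |A_j-a_j|\le Ca_j\min\Big(1,\frac{|x_j|}{N}\Big),\qquad A_j\ge c\,a_j\ \text{ if }k_j\in I. \tag{5}$$

The first two bounds hold for all $j\in\mathbb Z$. Equation (3) also gives

$${\cal L}\ge1-2\sum_jA_j\sin^2\pi f_j,\qquad \Lambda\ge2\sum_jA_j\sin^2\pi f_j\ge8\sum_jA_j\|f_j\|^2. \tag{6}$$

Finally, we fix any $K>0$ and define the first revival time as

$$T=\min\{t\ge N/2v:\ {\cal L}(t)\ge e^{-K}\}. \tag{7}$$

A revival thus means an echo of order one. The lower cutoff excludes the initial decay.

## III. Loschmidt echo revivals

We begin by bounding the error made in linearizing the spectrum. Taylor's theorem gives $|f_j-\tau x_j|\le C\tau x_j^2/N$. Combining this with Eq. (5) and $\sin^2\pi\tau x\le\min(1,\pi\tau|x|)$, we find for $\tau\le N$

$$\sum_{j\in\mathbb Z}\big|A_j\sin^2\pi f_j-a_j\sin^2\pi\tau x_j\big|\le C\sum_j a_j\min\Big(1,\frac{\tau x_j^2}{N}\Big)\le C\mu^2\sqrt{\frac\tau N}. \tag{8}$$

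The last step uses $a_jx_j^2\le\mu^2$ and splits the sum at $|x_j|=\sqrt{N/\tau}$. Two products of numbers in $[0,1]$ differ by at most the sum of the absolute differences of their factors. Hence

$$|{\cal L}(t)-F(\tau)|\le C\mu^2\sqrt{\frac\tau N},\qquad F(\tau)=\prod_{j\in\mathbb Z}\big[1-a_j\sin^2\pi\tau x_j\big]^2. \tag{9}$$

At an integer $\tau=m$, the $j$th bracket equals $(x_j^2+\mu^2\cos^2\pi m\nu)/(x_j^2+\mu^2)$. Euler's product for the sine and the identity $|\sin\pi(\nu+ib)|^2=\sin^2\pi\nu+\sinh^2\pi b$ then give

$$F(m)=\left[\frac{\sin^2\pi\nu+\sinh^2(\pi\mu\cos\pi m\nu)}{\sin^2\pi\nu+\sinh^2\pi\mu}\right]^2. \tag{10}$$

This describes quenches with bounded $\mu$, such as those tabulated in Ref. [7], where $\mu\le0.8$. We have $F(\tau)=1$ exactly when both $\tau$ and $\tau\nu$ are integers. For $k_c/2\pi=p/q$ this first happens at $\tau=q_N\equiv q/\gcd(q,N)$, that is, at $t=\mathrm{LCM}(q,N)/v$.

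For irrational $k_c/\pi$, $F$ never returns exactly to one. However, $\sum_ja_j\le\pi\mu+1$ implies $F(m)\ge1-2\pi^2(\pi\mu+1)\|m\nu\|^2$. For each $\eta\in(0,1)$, Dirichlet's theorem supplies an $m\le1/\eta$ with $\|m\nu\|\le\eta$. So for bounded $\mu$ and large $N$, we have $T\le CN/v$ for every hopping ratio.

For stronger quenches we need a lower bound on the dephasing. Fix an integer $r\ge2$ and suppose that $C_r\le\lambda\le\delta^{-r}/2$. Put $h=\lfloor(2\lambda)^{-1/r}/\delta\rfloor\ge1$, so that $2^{-r-1}\le\lambda(h\delta)^r\le\frac12$. We choose $C_r$ large enough that $(r+1)h\delta\le\kappa$.

The finite difference $\sum_{i=0}^r(-1)^i\binom ri f_{j+ih}$ has modulus $\lambda[2\sin(h\delta/2)]^r$ times $|\sin k'|$ or $|\cos k'|$, where $k'=k_j+rh\delta/2$. If all $r+1$ modes lie in $I$, this modulus is between a constant $c_r>0$ and $\frac12$. At least one of these modes then has $\|f_{j+ih}\|\ge2^{-r}c_r$. A block of $(r+1)h$ consecutive modes in $I$ splits into $h$ such progressions, so it contains at least $h$ dephased modes.

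Now let $X=\max(\kappa\mu,(r+1)h)$. The modes with $|x_j|\le X$ lie in $I$, have $A_j\ge c\mu^2/X^2$, and contain at least $X/[2(r+1)h]$ disjoint blocks. Equation (6) gives $\Lambda\ge c_r\mu^2/X$ with a new constant $c_r$. Therefore

$$\Lambda(t)\ge c_r\min\Big(\mu,\frac{\mu^2\lambda^{1/r}}{N}\Big)\qquad\text{for } C_r\le\lambda\le\frac{\delta^{-r}}2. \tag{11}$$

We can now locate the revivals for $\mu\to\infty$. Write $\tau=m+w$, where $|w|\le\frac12$ and $m$ is an integer with $1\le m\le M_0\equiv(N/20)\sin k_c$. For large $N$ these times satisfy $C_2\le\lambda\le\delta^{-2}/2$.

Suppose that $\Lambda(t)\le B$, with $B$ fixed. Equation (11) with $r=2$ forces $\mu^2\sqrt{\tau/N}\le C$. Equations (6) and (8) then give $\sum_ja_j\sin^2\pi\tau x_j\le C$. By Poisson summation,

$$\sum_ja_j\cos2\pi\tau x_j=\pi\mu\sum_{n\in\mathbb Z}e^{-2\pi\mu|\tau-n|}\cos2\pi n\nu,$$

and hence

$$\sum_ja_j\sin^2\pi\tau x_j=\frac{\pi\mu}2\big[1-e^{-2\pi\mu|w|}\cos2\pi m\nu\big]+O(\mu e^{-\pi\mu}). \tag{12}$$

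The bracket must be $O(1/\mu)$. A revival therefore requires

$$\tau\le CN\mu^{-4},\qquad|w|\le C\mu^{-2},\qquad\|m\nu\|\le C\mu^{-1/2}. \tag{13}$$

We next evaluate $\Lambda$ at any time satisfying (13). These conditions imply $\mu^4\le CN$. Let $y\in[-\frac12,\frac12]$ be congruent to $-m\nu$ modulo one, and put $z_j=x_j/\mu^2$. Modulo one,

$$f_j\equiv y+Uz_j+Vz_j^2+O(\mu^2|z_j|^3/N),\qquad U=\mu^2w,\quad V=\frac{\pi\mu^4\tau\cot k_c}{N},$$

where $U$ and $V$ are bounded. The Taylor bound preceding Eq. (8) gives $\sin^2\pi f_j\le C\min(1,\mu^{-1}+z_j^2)$. Equation (5) gives $A_j\le4\min(1,\mu^{-2}z_j^{-2})$. Every term $A_j\sin^2\pi f_j$ is thus $O(1/\mu)$, and

$$\Lambda=2[1+O(1/\mu)]\sum_jA_j\sin^2\pi f_j .$$

We split this sum into three parts, using a small fixed $z_0$.

* For $|z_j|\le\mu^{-3/4}$, we have $\sin^2\pi f_j=\pi^2y^2+O(\mu^{-5/4})$, and the amplitudes add up to $\pi\mu[1+o(1)]$. These modes contribute $\pi^3\mu y^2+o(1)$.
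* The modes with $\mu^{-3/4}<|z_j|<z_0$ or $|z_j|>1/z_0$ contribute $O(z_0+\mu^{-1/4})$, by the bounds just given.
* For the remaining modes, $A_j=\mu^{-2}z_j^{-2}[1+o(1)]$, while $y$ and the cubic term tend to zero. They form a Riemann sum of mesh $\mu^{-2}$.

Letting $z_0\to0$ after $N\to\infty$, we obtain, uniformly under (13),

$$\Lambda=2\pi^3\mu\|m\nu\|^2+2G(U,V)+o(1),\qquad G(U,V)=\int_{-\infty}^\infty\frac{\sin^2\pi(Uz+Vz^2)}{z^2}\,dz. \tag{14}$$

It remains to minimize over $U$. Symmetrizing in $z$ replaces the numerator by $\sin^2\pi Vz^2+\cos(2\pi Vz^2)\sin^2\pi Uz$. The first term integrates to $\pi\sqrt{|V|}$. In the second we insert

$$\frac{\sin^2\pi Uz}{z^2}=2\pi^2\int_0^{|U|}du\int_0^u dp\,\cos2\pi pz$$

and perform the Gaussian integral over $z$. A damping factor $e^{-\epsilon z^2}$, with $\epsilon\to0$, justifies the interchange. The result is

$$G(U,V)=\pi\sqrt{|V|}+\frac{\pi^2}{\sqrt{|V|}}\int_0^{|U|}du\int_0^udp\,\Big[\cos\frac{\pi p^2}{2|V|}+\sin\frac{\pi p^2}{2|V|}\Big]. \tag{15}$$

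Both Fresnel integrals are nonnegative, so the minimum is at $U=0$.

Define

$$\Lambda_m=\pi^2Ns\,\|m\nu\|^2+(Ns)^2\sqrt{\frac{m|\cot k_c|}{4\pi N}}. \tag{16}$$

Equations (14) and (15) show that $\Lambda\ge\Lambda_m-o(1)$ wherever $\Lambda\le B$. Conversely, if $\Lambda_m\le B$, then (13) holds at $\tau=m$, and there $\Lambda=\Lambda_m+o(1)$. Since $B$ is arbitrary, we have proved the following.

*As $N\to\infty$ with $Ns\to\infty$, uniformly for $1\le m\le M_0$,*

$$\max_{|\tau-m|\le1/2}{\cal L}=e^{-\Lambda_m}+o(1), \tag{17}$$

*and this value is attained at $\tau=m$ up to $o(1)$.*

The first term of $\Lambda_m$ is the cost of missing the zero-energy mode, and the second is the cost of band curvature. Waiting for a favorable $m$ reduces the first but increases the second.

## IV. Absence of revivals at long times

At later times the quadratic and higher terms of the phases could come back into step. We now show that for $\mu\gg N^{1/6}$ this does not happen for a very long time.

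Polynomial times are covered by Eq. (11). For $\delta^{-2}/4\le\lambda\le N^{2000}$, take the least $r\ge3$ with $\lambda\le\delta^{-r}/2$. For large $N$ we have $r\le2001$ and $\lambda^{1/r}\ge cN^{2/3}$. Thus

$$\Lambda(t)\ge c\min(\mu,\mu^2N^{-1/3})\qquad\text{for }\delta^{-2}/4\le\lambda\le N^{2000}. \tag{18}$$

This range overlaps that of Eq. (17).

Finite differences lose a factor exponential in $r$, so exponential times need a different argument. We shall prove that a sinusoid of large amplitude cannot stay close to the integers.

*There are absolute constants $c_0,\epsilon_0>0$ with the following property. Let $N$ be large, and let $f_j=b+\lambda\cos(j\delta+\beta)$ with arbitrary real $b$ and $\beta$. If $\ell$ is an integer with $N^{1/8}\le\ell\le N$, and $N^{2000}\le\lambda\le\exp(c_0\ell/\ln^3N)$, then*

$$\sum_{j=0}^{2\ell-1}\|f_j\|^2>\epsilon_0^2. \tag{19}$$

The proof starts from Pisot's idea that the nearest integers must obey a linear recurrence [16]. It then uses Dobrowolski's bound to show that the recurrence is cyclotomic. A step of this kind also appears in the work of Sun and Wang on Boolean functions [17]. The contradiction comes from two incompatible estimates for the multiplicity of the root $z=1$.

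We identify a polynomial $P$ with its coefficient vector and write $|P|_2$ for its Euclidean length. The Mahler measure ${\cal M}(P)$ is the modulus of the leading coefficient times $\prod\max(1,|\omega|)$, taken over the roots $\omega$. It is multiplicative and obeys Landau's inequality ${\cal M}(P)\le|P|_2$. Let $D_n(Q)$ be the minimum of $|QP|_2$ over real monic $P$ of degree $n$. We need three known results.

(a) If $\Gamma$ is the set of all integer points in a rational subspace of $\mathbb R^\ell$, then $\Gamma$ and $\Gamma^\perp\cap\mathbb Z^\ell$ have the same covolume [18].

(b) There is an absolute constant $c_D\in(0,1)$ such that, for $N\ge3$, a nonzero integer polynomial of degree at most $N$ with $\ln{\cal M}<c_D/\ln^3N$ is, up to sign, a power of $z$ times a product of cyclotomic polynomials. This is a consequence of Dobrowolski's theorem [19].

(c) The $n\times n$ Toeplitz determinant with symbol $|1-z|^{2r}$ equals $\prod_{i=0}^{n-1}i!\,(i+2r)!/[(i+r)!]^2$ [20]. It is the Gram determinant of the polynomials $z^i(z-1)^r$ with $0\le i<n$. Taking the ratio of consecutive determinants gives

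$$D_n\big((z-1)^r\big)^2=\prod_{i=1}^r\frac{n+r+i}{n+i}\ge\Big(1+\frac r{n+r}\Big)^r\ge\exp\frac{r^2}{2(n+r)}. \tag{20}$$

Set $\epsilon_0=e^{-24}/8$ and $c_0=c_D/13$, and suppose that (19) fails. After subtracting an integer we may assume $|b|\le1$. Let $n_j$ be an integer nearest to $f_j$, and put $u_i=(n_i,\dots,n_{i+\ell-1})\in\mathbb Z^\ell$ for $0\le i\le\ell$.

*Step 1: the integers obey a short recurrence.* We have $|u_i|_2\le\sqrt N(\lambda+2)\le\lambda^2$. The sequence $f_j$ obeys the recurrence with characteristic polynomial $(z-1)(z^2-2z\cos\delta+1)$. This polynomial is monic, and the moduli of its coefficients sum to at most 8. Hence each $u_i$ with $i\ge3$ lies within $8\epsilon_0=e^{-24}$ of the span of its three predecessors.

The volume ${\cal V}_i$ spanned by $u_0,\dots,u_{i-1}$ therefore satisfies ${\cal V}_i\le\lambda^6e^{-24\max(i-3,0)}$. Its square is an integer, so a nonzero volume is at least one. Let $u_d$ be the first vector that depends linearly on its predecessors. Then

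$${\cal V}_d\le\lambda^6,\qquad d\le3+\tfrac14\ln\lambda\le\ln\lambda\le\frac{\ell}{\ln^3N}. \tag{21}$$

The dependence gives a polynomial $Q=\sum_iq_iz^i$ of degree $d$, with integer coefficients having no common factor, such that $\sum_iq_in_{j+i}=0$ for $0\le j<\ell$.

*Step 2: the recurrence is cyclotomic.* Let $\Gamma\subset\mathbb Z^\ell$ be the lattice with basis $z^jQ$, $0\le j<\ell-d$. By Gauss's lemma it contains every integer point of its real span. The $d$ independent integer vectors $u_0,\dots,u_{d-1}$ are orthogonal to $\Gamma$, so they generate a sublattice of finite index in $\Gamma^\perp\cap\mathbb Z^\ell$. By (a), the covolume of $\Gamma$ is at most ${\cal V}_d$. Gram–Schmidt orthogonalization turns this into

$$\prod_{j=0}^{\ell-d-1}D_j(Q)\le\lambda^6. \tag{22}$$

Monic polynomials have Mahler measure at least one, so Landau's inequality gives $D_j(Q)\ge{\cal M}(Q)$. Consequently

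$$\ln{\cal M}(Q)\le\frac{12\ln\lambda}{\ell}<\frac{c_D}{\ln^3N}.$$

By (b), $Q=\pm(z-1)^rR(z)$ for some $r\le d$. Here $R$ is a monic integer polynomial whose roots are zero or roots of unity other than 1.

*Step 3: the multiplicity $r$ is large.* All roots of $Q$ lie in the closed unit disc, so $\sum_i|q_i|\le2^d$. Put $\zeta=e^{i\delta}$. For $j=0,1,2$, the quantity

$$\sum_iq_i(f_{j+i}-n_{j+i})=bQ(1)+\lambda\,\mathrm{Re}\big[Q(\zeta)\zeta^je^{i\beta}\big]$$

has modulus at most $2^d$. Taking differences, the number $W=\lambda(\zeta-1)Q(\zeta)e^{i\beta}$ satisfies $|\mathrm{Re}\,W|\le2^{d+1}$ and $|\mathrm{Re}\,W\zeta|\le2^{d+1}$. Hence $|W|\le6\cdot2^d/\sin\delta$. Since $|\zeta-1|\ge\sin\delta\ge4/N$, we obtain

$$\lambda|Q(\zeta)|\le2^dN^2 .$$

For a lower bound on $|Q(\zeta)|$, let $\omega\neq0$ be a root of $R$, of multiplicative order $h$. Euler's totient satisfies $h/(1+\log_2h)\le\varphi(h)\le d\le N/\ln^3N$, so $h\le N/4$ for large $N$. Thus $|1-\omega|\ge4/h\ge2|\zeta-1|$, which implies $|\zeta-\omega|\ge|1-\omega|/2$. The last inequality also holds for $\omega=0$. Since $R(1)$ is a nonzero integer, $|R(\zeta)|\ge2^{-d}$, and so $|Q(\zeta)|\ge2^{-d}N^{-r}$.

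The two bounds and Eq. (21) give $\lambda\le4^dN^{r+2}\le64\lambda^{0.35}N^{r+2}$. As $64N^2\le\lambda^{0.15}$, it follows that

$$r\ge\frac{\ln\lambda}{2\ln N}. \tag{23}$$

*Step 4: the multiplicity $r$ is small.* If $P$ is monic of degree $j$, then $RP$ is monic of degree $j+d-r$. Equation (20) therefore gives $D_j(Q)^2\ge\exp[r^2/(2(j+d))]$. Inserting this in Eq. (22) and summing the harmonic series yields

$$r^2\ln(\ell/d)\le24\ln\lambda. \tag{24}$$

Equations (23) and (24) together require

$$\ln\lambda\,\ln(\ell/d)\le96\ln^2N .$$

If $\ln\lambda\ge\ln^2N$, this fails for large $N$, because $\ell/d\ge\ln^3N$. If $\ln\lambda<\ln^2N$, then $d<\ln^2N$ and $\ln(\ell/d)\ge\frac1{16}\ln N$ for large $N$. The left side is then at least $125\ln^2N$. Both cases are impossible, which proves (19).

We now return to the echo, with $\lambda\ge N^{2000}$ and $\mu$ large. Choose $\ell=\lceil N^{1/8}+c_0^{-1}\ln^3N\,\ln\lambda\rceil$. The modes with $|x_j|\le\kappa\mu$ have $A_j\ge c$ and contain at least $\kappa\mu/(2\ell)-1$ disjoint blocks of length $2\ell$. If there is any such block, then $\ell\le N$ and (19) applies to each of them. Equation (6) gives

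$$\Lambda(t)\ge\frac{c\,\mu}{N^{1/8}+\ln^3N\,\ln\lambda}-C\qquad\text{for every }\lambda\ge N^{2000}. \tag{25}$$

Equations (17), (18) and (25) cover all times $t\ge N/2v$. In particular, for $\mu\gg N^{1/6}$ the height formula (17) remains valid as long as $\ln m\ll\mu/\ln^3N$, since both sides tend to zero for $m>M_0$.

## V. First revival time

An upper bound on $T$ follows from Dirichlet's box principle, as in Ref. [15], with boxes adapted to the amplitudes. Let $\mu\ge1$ and $X=C'\mu^2$. For each $0<j<N/2$ with $|x_j|\le X$, divide the circle of values $f_j\bmod1$ into $\lceil(X+1)/(|x_j|+1)\rceil$ equal arcs. The resulting number $\cal N$ of boxes satisfies $\ln{\cal N}\le C\min(X,N\ln N)$.

Two of the times $\tau=0,1,\dots,{\cal N}$ fall in the same box. At their difference, these modes have $\|f_j\|\le(|x_j|+1)/(X+1)$. By Eq. (5) they contribute at most $C\mu^2/X$ to $\sum_jA_j\sin^2\pi f_j$, and so do the modes with $|x_j|>X$. For large enough $C'$, Eq. (6) gives ${\cal L}\ge e^{-K}$ at that time.

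Combining this with Eqs. (17), (18) and (25) gives a criterion for a late revival.

*Suppose that $Ns\gg N^{1/6}$ and $\min_{m\ge1}\Lambda_m\ge K+\epsilon$ for a fixed $\epsilon>0$. Then, for large $N$,*

$$\frac{c\,Ns}{\ln^3N}\le\ln(JT)\le C\min(N^2s^2,\,N\ln N). \tag{26}$$

To see what this implies, let $s=s_0N^{-\gamma}$ with fixed $s_0$ and $0\le\gamma<1$.

For $\gamma<3/4$, the second term of $\Lambda_m$ diverges uniformly in $m\ge1$. Equation (26) then holds for every hopping ratio and every large $N$. For a quench from a fixed $\theta_1$ it reads

$$\exp\Big(\frac{cN}{\ln^3N}\Big)\le JT\le\exp(CN\ln N). \tag{27}$$

The cutoff in Eq. (7) hides no earlier revival in this case. Equation (11) gives $\Lambda\ge cN$ for $C_2\le\lambda\le\delta^{-2}/2$. For $\lambda\le C_2$, a fixed fraction of the modes in $I$ have $c\lambda\le|f_j|\le\frac12$, so $\Lambda\ge cN\lambda^2$. The echo thus stays below $e^{-K}$ from $Jt=CN^{-1/2}$ until $t=T$.

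For $\gamma>3/4$ the answer depends on the arithmetic of $k_c$. Consider first $k_c/2\pi=p/q$. If $m<q_N$, then $\|m\nu\|\ge1/q$ and $\Lambda_m\to\infty$. On the other hand, $\Lambda_{q_N}\to0$. Equations (13) and (17) give

$$T=\frac{\mathrm{LCM}(q,N)}{v}\,[1+o(1)],\qquad\tfrac34<\gamma<1. \tag{28}$$

This proves the rule of Ref. [7], and the exponent $3/4$ is sharp.

The zero-energy modes have a particularly strong effect at the threshold itself. For $\gamma=3/4$ we have $\Lambda_{q_N}=K_0\sqrt{q_N}$, where $K_0=s_0^2\sqrt{|\cot k_c|/4\pi}$. Take $K_0<K<K_0\sqrt q$. A ladder whose size is divisible by $q$ has zero-energy modes and revives at $T\simeq N/v$. With one more rung, $q_N=q$ and Eq. (26) applies. That single rung delays the revival to $JT\ge\exp(cN^{1/4}/\ln^3N)$.

Consider next generic hopping amplitudes. Let $E(M,\eta)$ be the set of $\nu\bmod1$ for which $\|m\nu\|\le\eta$ for some $1\le m\le M$. It consists of at most $M^2$ arcs, of total length at most $2M\eta$. Its limiting measure is classical [21], and we recall the computation.

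Between neighboring Farey fractions of order $M$ with denominators $b$ and $b'$, the minimum of $\|m\nu\|$ is attained at $m=b$ or $m=b'$. The part of this interval outside $E$ therefore has length $[1-\eta(b+b')]_+/(bb')$. The pairs $(b,b')$ run over the coprime pairs with $b,b'\le M<b+b'$, and coprime pairs have density $6/\pi^2$. As $\eta\to0$ with $M\eta\to\xi$, the measure of the complement of $E$ tends to

$${\cal P}(\xi)=\frac{12}{\pi^2}\int_1^2(1-\xi u)_+\,\ln\frac1{u-1}\,\frac{du}u. \tag{29}$$

This function is continuous, equals $1-12\xi/\pi^2$ for $\xi\le\frac12$, and vanishes for $\xi\ge1$.

For almost every $k_c$, and hence almost every $J_v/J$, the numbers $\nu=Nk_c/2\pi$ are well distributed modulo one. Among any $H$ consecutive sizes, the fraction falling in a given arc differs from the arc length by $O(H^{-1/2})$ [22]. Among the sizes between $N$ and $(1+\epsilon)N$, the fraction falling in $E(M,\eta)$ thus equals its measure up to $o(1)$, provided that $M^2\ll N^{1/2}$.

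Take $7/9<\gamma<1$ and put $\eta=\sqrt{K/(\pi^2Ns)}$. For $m\le2/\eta$, the second term of $\Lambda_m$ is $O(\mu^{9/4}N^{-1/2})=o(1)$, so

$$\Lambda_m=K\|m\nu\|^2/\eta^2+o(1).$$

Let $m_*(\eta)\le1/\eta$ be the least $m\geq1$ with $\|m\nu\|\le\eta$. For any small $\epsilon>0$ and large $N$, Eq. (17) gives

$$m_*\big((1+\epsilon)\eta\big)-\tfrac12\le vT/N\le m_*\big((1-\epsilon)\eta\big).$$

The relevant sets $E$ have $M^2\le C\mu\ll N^{1/2}$. We apply the equidistribution on each range of sizes $[N,(1+\epsilon)N]$ and let $\epsilon\to0$. For almost every $J_v/J$, the sizes $N$ with

$$T>\xi\,\frac{\pi}{v}\sqrt{\frac{N^3s}{K}}\qquad\text{have natural density }{\cal P}(\xi). \tag{30}$$

Finally, take $3/4\le\gamma<7/9$. The inequality $\Lambda_m\le K+1$ requires $\nu\in E(CN\mu^{-4},C\mu^{-1/2})$. This set has $O(N^{2/9})$ arcs and measure $O(N\mu^{-9/2})=o(1)$. For almost every $J_v/J$, Eq. (26) therefore holds for a set of sizes of density one. Table I collects the cases.

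**Table I.** First revival time for $s=s_0N^{-\gamma}$.

| Range of $\gamma$ | $k_c/2\pi=p/q$, all large $N$ | Almost every $J_v/J$, typical $N$ |
|---|---|---|
| $\gamma\ge1$ | $JT=O(N)$ | $JT=O(N)$ |
| $7/9<\gamma<1$ | $T\simeq\mathrm{LCM}(q,N)/v$ | $JT$ of order $N^{(3-\gamma)/2}$, Eq. (30) |
| $3/4<\gamma<7/9$ | $T\simeq\mathrm{LCM}(q,N)/v$ | $\ln JT\ge cN^{1-\gamma}/\ln^3N$ |
| $0<\gamma<3/4$ | $\ln JT\ge cN^{1-\gamma}/\ln^3N$ | $\ln JT\ge cN^{1-\gamma}/\ln^3N$ |
| $\gamma=0$ | $\ln JT=N^{1+o(1)}$ | $\ln JT=N^{1+o(1)}$ |

## VI. Summary

We have determined the revivals of the Creutz ladder after a quench to its critical flux. Their heights are given by Eq. (10) for weak quenches and by Eqs. (16) and (17) for stronger ones. The least-common-multiple rule of Ref. [7] holds up to $s\sim N^{-3/4}$. For generic hopping amplitudes the revival time is of order $N^{3/2}s^{1/2}$, up to $s\sim N^{-7/9}$. Beyond these thresholds no revival occurs at any polynomial time, and for a fixed quench the first revival time is $\exp(N^{1+o(1)})$.

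The estimate (19) uses only the sinusoidal form of the post-quench gap. It therefore applies to any echo of the form (3) with such a gap and with amplitudes bounded below on an interval of wave numbers.

The results are asymptotic, and the constants of Sec. IV are far too weak to be used at laboratory sizes. The two sides of Eq. (27) differ by logarithmic factors in the exponent, with the factor $\ln^3N$ inherited from Dobrowolski's theorem. For $\gamma>0$ the two sides of Eq. (26) differ by a power of $N$, and the exact growth of $\ln T$ in that regime remains open.
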